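\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Realizations of Intrinsic Persistence of geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Rips complexes of a geodesic space are connected, and the bonding maps between them are surjective on fundamental groups. The rigid structure of one-dimensional persistence starts from these two properties.

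We prove that on a bounded range of scales there are no further stable restrictions, in any dimension. A finite sequence of finite complexes is, up to homotopy, the beginning of the Rips filtration of the vertex set of a connected finite graph if and only if it has the two properties. Consequently every such sequence, with arbitrarily prescribed critical values, is approximated by the Rips filtration of a Riemannian surface, and every simply connected one by that of a Riemannian $3$-sphere. For suspensions, and hence for all finite barcodes in dimensions three and higher, we control all scales at once. The approximation cannot in general be made exact: on a closed Riemannian manifold, every critical value of the persistent fundamental group is the birth of a three-dimensional class modulo $3$.
\end{abstract}

\maketitle

\section{Introduction}

For a closed Riemannian manifold $X$, the filtration $\{\Rips(X,t)\}_{t>0}$ starts with the homotopy type of $X$ \cite{Haus,Lat} and ends with a point. In between, only its one-dimensional part is well understood. For every geodesic space the complexes are connected and the bonding maps are surjective on $\pi_1$, so all one-dimensional bars are born at zero \cite{CSO,V1}. For compact geodesic spaces Virk showed that the critical values of $\pi_1$ come from geodesic circles \cite{V1}, and that above any positive scale this persistence is reproduced by a finite sample \cite{V2}. The latter paper closes by proposing to look for analogous results in higher dimensions.

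Before looking for such a theory one has to know what the geodesic condition imposes on the rest of the filtration. There is evidence that it imposes a lot. After the loop of a geodesic circle is filled, its Rips complexes run through $S^3,S^5,S^7,\ldots$ \cite{AA}. This pattern reappears in every finite metric graph containing a loop \cite{V5}, and on surfaces containing a geodesic circle with a suitable wide neighborhood \cite{V4}. Critical scales are tied to critical configurations of the diameter \cite{MW}, and these are intricate even for round spheres, see \cite{ABV}. In the other direction, Virk disproved Hausmann's conjecture that connectivity increases with the scale \cite{V3}. The result closest to ours is due to Adamaszek \cite{Ada}: every finite complex is homotopy equivalent to the Rips complex of a graph at \emph{one} prescribed scale.

This paper solves the realization problem for any finite number of consecutive scales. Let $R_s(G)$ be the complex of sets of vertices of diameter at most $s$ in a finite graph $G$. We prove (Theorem \ref{ThmMain}) that a sequence of finite complexes $K_1\to\cdots\to K_m$ is homotopy equivalent to
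$$R_1(G)\subset R_2(G)\subset\cdots\subset R_m(G)$$
for some connected $G$ \emph{if and only if the complexes are connected and the maps are surjective on $\pi_1$}. The equivalence holds in all dimensions simultaneously. For example, the complexes may be a circle up to scale $99$ and contractible from scale $100$ to scale $10^6$, with no trace of the odd spheres.

The remaining results are as follows.
\begin{enumerate}
\item Theorem \ref{ThmSusp}: if the sequence is the suspension of one that has the two properties and ends with a point, then the \emph{entire} filtration can be prescribed.
\item Theorem \ref{ThmApprox}: on a bounded range of scales, the same two properties characterize the finite filtrations that are limits of Rips filtrations of Riemannian manifolds. We also characterize the limits on any fixed closed manifold of dimension at least three.
\item Corollary \ref{CorBars}: every finite barcode in dimensions three and higher is approximated by the full barcode of a Riemannian metric on $S^3$.
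\item Theorem \ref{ThmThree}: on a closed Riemannian manifold each critical value of $\pi_1$ creates a bar in $H_3(\_;\ZZ/3)$, whose length is bounded below in terms of that value and a lower curvature bound. Thus the error in (2) is necessary, and the finite sampling theorem of \cite{V2} fails in dimension three on every closed manifold that is not simply connected.
\end{enumerate}

The natural approach to the main theorem is to attach cells one at a time, using paths of length $r$ as edges that become visible at scale $r$. The difficulty is that every new triangle is then a cycle of length $3r$, which carries homology of its own. Removing that homology by the same method creates more triangles. We break this regress with a finite graph in which such a cycle dies and leaves nothing behind (Proposition \ref{PropT}).

\textbf{Overview.} Section 2 collects notation and known results. Section 3 realizes homotopy pushouts by graphs, and Section 4 uses them to attach a single cell at a prescribed scale. The realization theorems are proved in Section 5 and transferred to manifolds in Section 6. Section 7 contains the three-dimensional obstruction. We finish with some open problems.

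\section{Preliminaries}

For a metric space $X$ and $t>0$, the \textbf{Rips complex} $\Rips(X,t)$ consists of the finite subsets of diameter less than $t$. Manifolds are smooth and connected.

Graphs are finite and simple, except for universal covers. We identify a graph with its vertex set, equipped with the path metric, which is infinite between different components. A \textbf{graph map} sends adjacent vertices to adjacent or equal vertices. For an integer $s\geq1$ put $R_s(X)=\Rips(X,s+1)$. This is the clique complex of the $s$-th power of $X$, and it is functorial in graph maps. The \textbf{strong product} $X\boxtimes Y$ is the graph on $X\times Y$ whose metric is the maximum of the two metrics. The path with vertices $0,\ldots,L$ is denoted by $P_L$.

\begin{Definition}
A sequence $K_1\to\cdots\to K_m$ of nonempty finite CW complexes and continuous maps is \textbf{admissible} if all $K_i$ are connected and all maps are surjective on $\pi_1$. Two sequences are \textbf{equivalent} if there are homotopy equivalences between their terms that commute with the bonding maps up to homotopy.
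\end{Definition}

For a connected graph $X$, the sequence $R_1(X)\subset\cdots\subset R_m(X)$ is admissible \cite{Ada}. Indeed, a shortest path between the ends of an edge of $R_s(X)$ spans a simplex, so every loop can be pushed into $R_1(X)$.

We use four standard facts.
\begin{enumerate}
\item[(F1)] Contiguous simplicial maps are linearly homotopic. In particular, a vertex $x$ of a flag complex may be removed without changing the homotopy type if it is \textbf{dominated}, i.e., if some neighbor of $x$ is adjacent or equal to every neighbor of $x$. It follows that $R_s$ of a tree and $\Rips(\RR,t)$ are contractible.
\item[(F2)] A map between unions of two subcomplexes is a homotopy equivalence if it restricts to homotopy equivalences on both subcomplexes and on their intersection.
\item[(F3)] A map $K\to K'$ of connected finite complexes extends to a homotopy equivalence after finitely many cells of dimension at least $1$ are attached to $K$. If the map is surjective on $\pi_1$, cells of dimension at least $2$ suffice. This is cell trading in the mapping cylinder \cite[\S7]{Coh}.
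\item[(F4)] The projections induce a homotopy equivalence $R_s(X\boxtimes Y)\to R_s(X)\times R_s(Y)$. An inverse multiplies barycentric coordinates; compare \cite{AA}.
\end{enumerate}

\begin{Definition}
Filtrations $\{K(t)\}_{t>0}$ and $\{K'(t)\}_{t>0}$ are \textbf{$\eps$-interleaved below $b$} if for $t<b$ there are maps $K(t)\to K'(t+\eps)$ and $K'(t)\to K(t+\eps)$ that commute up to homotopy with each other and with the bonding maps. We allow $b=\infty$.
\end{Definition}

\begin{Theorem}\label{ThmKnown}
\
\begin{enumerate}
\item \cite{CSO} If compact metric spaces satisfy $d_{GH}(X,Y)<\eps$, their Rips filtrations are $2\eps$-interleaved below $\infty$.
\item \cite{Cas} Every compact geodesic space is a Gromov--Hausdorff limit of closed Riemannian surfaces.
\item \cite{Wal} A map from a closed manifold of dimension at least $3$ to a connected finite polyhedron that is surjective on $\pi_1$ is homotopic to a surjection with connected fibers.
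\item \cite{V1} For a closed Riemannian manifold $M$, the group $\pi_1(\Rips(M,c))$ is the quotient of $\pi_1(M)$ by the normal subgroup generated by the free loops of length less than $3c$. If $c$ is a critical value of this persistent group, then some geodesic circle (an isometrically embedded circle) of length $3c$ is nontrivial in $\pi_1(\Rips(M,c))$.
\end{enumerate}
\end{Theorem}

\section{The gluing}

We glue graphs along long cylinders. Cylinders of this kind are familiar from the homotopy theory of graphs \cite{Doc}. The argument below combines Hausmann's crushing \cite{Haus} with a decomposition along a wide tube, as used in \cite{V4}.

\begin{Definition}
Let $X\xleftarrow{f}A\xrightarrow{g}Y$ be graph maps. Their \textbf{gluing of length $L$} is the graph $Z$ obtained from $X\sqcup(A\boxtimes P_L)\sqcup Y$ by identifying $(a,0)$ with $f(a)$ and $(a,L)$ with $g(a)$. Let
$$\Cyl_s=R_s(X)\cup\big(R_s(A)\times[0,L]\big)\cup R_s(Y)$$
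be the topological double mapping cylinder. Define $\theta_s\colon\Cyl_s\to R_s(Z)$ as the inclusion on both ends, and for $0\le u\le1$ by
$$\theta_s\Big(\sum\lambda_a a,\ i+u\Big)=\sum\lambda_a\big((1-u)(a,i)+u(a,i+1)\big).$$
\end{Definition}

The maps $\theta_s$ commute strictly with the bonding maps.

\begin{Proposition}\label{PropGlue}
If $L=6N$, then $\theta_s$ is a homotopy equivalence for $s\leq N$. If $X,A,Y$ are connected and $N$ is large enough, then $\theta_s$ is a homotopy equivalence for all $s$.
\end{Proposition}

\begin{proof}
Let $h\colon Z\to P_L$ be the height, equal to $0$ on $X$ and to $L$ on $Y$. For $s\le N$, the complex $R_s(Z)$ is the union of its full subcomplexes $U$ on $\{h\leq4N\}$ and $V$ on $\{h\geq2N\}$.

On $Z\setminus Y$ define graph maps $p_j$ as the identity on $X$ and by $p_j(a,i)=(a,\min\{i,j\})$. If $x,y$ are adjacent or equal, so are $p_j(x)$ and $p_{j-1}(y)$. A path of length at most $s$ between vertices of $U$ avoids $Y$. Hence $p_j$ and $p_{j-1}$ are contiguous maps of $U$ to itself. As $p_{4N}$ is the identity of $U$ and $p_0$ retracts $U$ to $R_s(X)$, the inclusion $R_s(X)\subset U$ is a homotopy equivalence. The same holds for $R_s(Y)\subset V$. Finally, $U\cap V=R_s(A\boxtimes P_{2N})\simeq R_s(A)$ by (F4). The first statement follows from (F2).

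If the three graphs are connected, there is an integer $D\geq1$, independent of $L$ and bounding their diameters, such that $d(x,y)\leq|h(x)-h(y)|+D$ on $Z$. Take $N\geq2D$ and $s\geq2D$. Then $\Cyl_s$ is contractible. Remove the vertices of $R_s(Z)$ in order of increasing height. A lowest remaining vertex $x$ is dominated by any $x'$ of height $h(x)+D$, because every remaining $y$ with $d(x,y)\le s$ satisfies
$$d(x',y)\leq\max\{D,s-D\}+D= s.$$
When no such $x'$ exists, the remaining vertices form a simplex. So $R_s(Z)$ is contractible as well.
\end{proof}

\section{Attaching cells}

\subsection{Subdivisions}

Fix an integer $r\geq2$. For a connected finite flag complex $\Lambda$, let $A=\Lambda^{[r]}$ be the graph obtained by dividing each edge of the $1$-skeleton $\Lambda^{(1)}$ into $r$ edges. The original vertices span a copy of $\Lambda$ in $R_r(A)$.

Each triangle $\tau$ of $\Lambda$ gives a cycle $C_\tau\subset A$ of length $3r$. We call its $r$ triples of equidistant vertices \textbf{equilateral}. One of them is $\tau$, and the others are called \textbf{shifted}. Let $R^\flat(A)\subset R_r(A)$ consist of the simplices containing no equilateral triple, and put $E(A)=R^\flat(A)\cup\Lambda$. Note that $R^\flat(A)\cap\Lambda=\Lambda^{(1)}$.

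Part (1) of the next proposition, and the homotopy type of $R_r(A)$ for $r=2$ or for a single cycle, go back to \cite{Ada}.

\begin{Proposition}\label{PropSub}
\
\begin{enumerate}
\item The inclusion $A=R_1(A)\subset R_s(A)$ is a homotopy equivalence for $s<r$.
\item The inclusions $A\subset R^\flat(A)$ and $\Lambda\subset E(A)$ are homotopy equivalences.
\item $R_r(A)$ is obtained from $E(A)$ by adding the shifted triples as $2$-cells.
\end{enumerate}
\end{Proposition}

\begin{proof}
All cycles of $A$ have length at least $3r$, so vertices at distance at most $r$ are joined by a unique geodesic. Suppose three vertices have mutual distances at most $s\leq r$. The loop formed by their geodesics is contractible in $A$, unless $s=r$ and the triple is equilateral.

Hence a simplex without an equilateral triple lifts to a simplex of $R_s(\widetilde A)$, where $\widetilde A$ is the universal covering tree. The lift is unique up to a deck transformation, and nontrivial deck transformations move each vertex by more than $2r$. So the contractible complex $R_s(\widetilde A)$ covers $R_s(A)$ for $s<r$, and covers $R^\flat(A)$ for $s=r$, with deck group $\pi_1(A)$. This proves (1) and the first half of (2). Each subdivided edge spans a simplex of $R^\flat(A)$, so $\Lambda^{(1)}\subset R^\flat(A)$ is also a homotopy equivalence. The second half of (2) follows from (F2).

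For (3), let a simplex contain an equilateral triple $xyz$ on $C_\tau$ and a further vertex $w$. The loops of $wxy$, $wyz$ and $wzx$ cannot all be contractible. Say $wxy$ is equilateral on $C_{\tau'}$. If $xyz$ were shifted, the geodesic $xy$ would meet the interiors of two edges of $\tau$. This would force $\tau'=\tau$ and $w=z$. So $xyz=\tau$, and then $w$ is an original vertex. The simplex is thus a clique of $\Lambda^{(1)}$, and belongs to $\Lambda$.
\end{proof}

\subsection{Filling a cycle cleanly}

Let $C=\ZZ/3r$ be the cycle of length $3r$. By Proposition \ref{PropSub}, $R_r(C)$ is a circle with $r$ discs attached, up to homotopy. We now remove the resulting $2$-spheres without affecting smaller scales. The idea is that the faces of a subdivided tetrahedron satisfy one relation, and we may rotate one face independently of the others before gluing it to $C$.

\begin{Proposition}\label{PropT}
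There is a connected graph $T\supset C$ such that $R_s(C)\subset R_s(T)$ is a homotopy equivalence for $s<r$, and $R_r(T)$ is contractible.
\end{Proposition}

\begin{proof}
Write $F_*(X)=H_*(R_r(X),R_1(X);\ZZ)$. All gluings in this proof have length $6r$, so $F_*$ has a Mayer--Vietoris sequence for them by Proposition \ref{PropGlue}.

\textbf{The cycle and the tetrahedron.} By Proposition \ref{PropSub}, $F_*(C)\cong H_*(R_r(C),R^\flat(C))$ is concentrated in dimension $2$. It is free on the classes $e_j=[j,j+r,j+2r]$ for $0\leq j<r$. The boundary of each $e_j$ is the fundamental class of $C$.

Let $Q=\Delta^{[r]}$, where $\Delta$ is the tetrahedron with vertices $0,1,2,3$, and let $\tau$ range over its four faces. By the same proposition $F_*(Q)$ is concentrated in dimension $2$, and
\begin{equation}\label{EqQ}
\bigoplus_\tau F_2(C_\tau)\to F_2(Q)
\end{equation}
is onto, with kernel generated by $z=[123]-[023]+[013]-[012]$.

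\textbf{Separating the faces.} Let $Q'=\Delta^{[3r]}$, with cycles $C'_\tau$. Regard $Q'$ as a subdivision of $Q$, and let $\kappa\colon Q'\to Q$ send each vertex to the nearest vertex of $Q$. Let $W$ be the gluing of
$$Q'\longleftarrow\bigsqcup_\tau C'_\tau\xrightarrow{\ \kappa\ }\bigsqcup_\tau C_\tau.$$
Define $\beta\colon W\to Q$ as $\kappa$ on $Q'$ and on every level of the cylinders, and as the inclusion on each $C_\tau$. For $s<r$ the maps $C'_\tau\to C_\tau$ and $Q'\to Q$ induce homotopy equivalences on $R_s$, hence so does $\beta$. Since $F_*(Q')=F_*(C'_\tau)=0$, we have $F_*(W)=\bigoplus_\tau F_*(C_\tau)$, and $\beta$ induces the map \eqref{EqQ}.

\textbf{Rotating one face.} Identify $C$ with $C_{012}$. Let $p\colon Q\to C$ be induced by the simplicial map that sends $3$ to $0$ and fixes $0,1,2$. For $0<j<r$ define $\alpha_j\colon W\to C$ to be $p\beta$, except on the cylinder of the face $012$. There we identify $C'_{012}$ with $(\frac13\ZZ)/3r\ZZ$ and put
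$$\alpha_j(x,i)=\Big\lfloor x+\frac{ij}{6r}+\frac12\Big\rfloor,\qquad 0\le i\le 6r.$$
Along an edge the argument changes by less than $1$, so this is a graph map. It agrees with $p\beta$ for $i=0$, and on the end $C_{012}$ it is the rotation by $j$. The cycles $C_{013}$ and $C_{023}$ are mapped into paths, on which $F_*$ vanishes. The class $[123]$ goes to $e_0$ and $[012]$ goes to $e_j$. Thus $(\alpha_j)_*z=e_0-e_j$.

\textbf{Constructing $T$.} Let $T$ be the gluing of
$$C\xleftarrow{\ (\alpha_j)\ }\bigsqcup_{j=1}^{r-1}W\xrightarrow{\ \beta\ }\bigsqcup_{j=1}^{r-1}Q.$$
For $s<r$ the right-hand map induces a homotopy equivalence on $R_s$, which proves the first claim. By Mayer--Vietoris and \eqref{EqQ}, the groups $F_3(T)$ and $F_2(T)$ are the kernel and cokernel of the map $\ZZ^{r-1}\to F_2(C)$ sending the $j$-th generator to $e_0-e_j$. All other groups $F_k(T)$ vanish. So $F_*(T)$ is a single copy of $\ZZ$ generated by $e_0$, and its boundary map to $H_1(R_1(T))=\ZZ$ is an isomorphism. Hence $R_r(T)$ is acyclic. Its fundamental group is a quotient of $\pi_1(R_1(T))=\ZZ$, and is therefore trivial. Thus $R_r(T)$ is contractible.
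\end{proof}

\subsection{One cell}

In the next proposition we also allow $r=1$. The map $\rho$ will ensure that the construction does not destroy classes needed at later scales.

\begin{Proposition}\label{PropCell}
Let $X$ be a connected graph, $N\geq2r$, and $\varphi\colon S^{d-1}\to R_r(X)$ a map, where $d\geq2$ or $d=r=1$. Then there are a connected graph $X'\supset X$ and maps
$$R_r(X)\cup_\varphi D^d\xrightarrow{\ \iota\ }R_r(X')\subset R_N(X')\xrightarrow{\ \rho\ }R_N(X)\cup_\varphi D^d$$
such that:
\begin{enumerate}
\item $R_s(X)\subset R_s(X')$ is a homotopy equivalence for $1\le s<r$;
\item $\iota$ is a homotopy equivalence extending the inclusion of $R_r(X)$;
\item the displayed composition is homotopic to the inclusion.
\end{enumerate}
\end{Proposition}

\begin{proof}
\textbf{A graph carrying $\varphi$.} We may assume that $\varphi$ is simplicial on a triangulation $\Lambda_0$ of the sphere. Let $\Lambda$ be an iterated barycentric subdivision of $\Lambda_0$, which is a flag complex. For a vertex $v$ of $\Lambda$, let $\pi(v)$ be a vertex of $\Lambda_0$ at which the barycentric coordinate of $v$ is largest. This coordinate is at least $1/d$, so it stays positive on a neighborhood of $v$ of fixed size. Thus $\pi\colon\Lambda\to\Lambda_0$ is a simplicial approximation of the identity, and for a fine enough subdivision
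\begin{equation}\label{EqFine}
\pi\text{ maps each vertex set of diameter at most }N+2\text{ in }\Lambda^{(1)}\text{ into a simplex.}
\end{equation}

Let $A=\Lambda^{[r]}$, meaning $\Lambda^{(1)}$ if $r=1$. For each edge of $\Lambda_0$ fix a graph map $P_r\to X$ joining the $\varphi$-images of its ends. Extend $\varphi\pi$ to a graph map $a\colon A\to X$ by using these paths, and constant paths on the edges collapsed by $\pi$.

\textbf{A cone that appears at scale $r$.} Let $\widehat\Lambda$ be the cone over $\Lambda$. We construct a connected graph $A'\supset A$ such that
\begin{enumerate}
\item[(i)] $R_s(A)\subset R_s(A')$ is a homotopy equivalence for $s<r$;
\item[(ii)] $R_r(A)\cup\widehat\Lambda$ is a subcomplex of $R_r(A')$, and its inclusion is a homotopy equivalence.
\end{enumerate}
For $r=1$ take the $1$-skeleton of $\widehat\Lambda$. Suppose $r\geq2$, so that $\Lambda$ is connected, and choose a spanning tree of $\Lambda$. Put $B=\widehat\Lambda^{[r]}$. For each edge $e$ of $\Lambda$, let $C_e\subset B$ be the cycle of the triangle spanned by $e$ and the apex. Let $T_e$ be a point if $e$ lies in the tree, and a copy of the graph $T\supset C_e$ of Proposition \ref{PropT} otherwise. Let $A'$ be the gluing of length $6r$ of
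$$B\longleftarrow\bigsqcup_eC_e\longrightarrow\bigsqcup_eT_e.$$

For $s<r$ the copies of $T$ do not change the homotopy type. So $R_s(A')$ is equivalent to the union of $\Lambda^{(1)}$ and the cone over the spanning tree. This union deformation retracts to $\Lambda^{(1)}$, which proves (i).

For (ii), both $E(A)\cup\widehat\Lambda$ and $E(B)$ are contractible by Proposition \ref{PropSub}(2). Adding the shifted triples of $A$ to both, we see that
$$R_r(A)\cup\widehat\Lambda\subset J:=R_r(A)\cup E(B)$$
is a homotopy equivalence. By Propositions \ref{PropGlue} and \ref{PropSub}(3), $R_r(A')$ is equivalent to the union of $J$ and the mapping cylinders of the maps $R_r(C_e)\to R_r(T_e)$. These cylinders are contractible and disjoint outside $J$. Each meets $J$ in the contractible complex $E(C_e)$. This proves (ii).

\textbf{Constructing $X'$.} Let $X'$ be the gluing of length $6N$ of $X\xleftarrow{a}A\to A'$, and let $\Cyl_s$ be the corresponding double mapping cylinders. Statement (1) follows from (i). By (ii), the subspace
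$$Y=R_r(X)\cup\big(\Lambda\times[0,6N]\big)\cup\widehat\Lambda$$
is a deformation retract of $\Cyl_r$. It is a mapping cone of $\varphi\pi$.

\textbf{Control at scale $N$.} Extend $\pi$ to a map $q$ on the vertices of $A$, sending each inner vertex of a subdivided edge to the $\pi$-image of one of its ends. Let $\sigma$ be a simplex of $R_N(A)$. Replace each inner vertex in $\sigma$ by both ends of its edge. By \eqref{EqFine}, $\pi$ maps the resulting set into a simplex $\tau$ of $\Lambda_0$. So $q(\sigma)\subset\tau$, and $q\colon R_N(A)\to\Lambda_0$ is simplicial. Moreover, each point of $a(\sigma)$ is within $r/2$ of $\varphi(\tau)$, whence
$$\diam\big(a(\sigma)\cup\varphi(\tau)\big)\leq2r\leq N.$$
Thus $a$ and $\varphi q$ are contiguous as maps $R_N(A)\to R_N(X)$, and they agree on $\Lambda$.

Regard $D^d$ as the cone over $\Lambda_0$. Define $\rho_0\colon\Cyl_N\to R_N(X)\cup_\varphi D^d$ as the identity on $R_N(X)$, as the linear homotopy from $a$ to $\varphi q$ on the first half of the cylinder, and as the cone over $q$ on the second half. All of $R_N(A')$ goes to the apex.

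The linear homotopy is stationary on $\Lambda$, and $\pi$ is a homotopy equivalence. Hence $\rho_0$ restricts to a homotopy equivalence $Y\to R_r(X)\cup_\varphi D^d$ relative to $R_r(X)$. Let $\iota$ be its relative homotopy inverse followed by $\theta_r$. Let $\rho$ be a homotopy inverse of $\theta_N$ followed by $\rho_0$. These maps satisfy (2) and (3).
\end{proof}

\section{Realization}

\begin{Theorem}[Realization Theorem]\label{ThmMain}
A sequence $K_1\to\cdots\to K_m$ of nonempty finite CW complexes is equivalent to $R_1(G)\subset\cdots\subset R_m(G)$ for some connected finite graph $G$ if and only if it is admissible.
\end{Theorem}

\begin{proof}
Necessity was noted in Section 2. For the converse put $N=2m$. By induction on $r\le m$ we construct a connected graph $X$ and an equivalence between $R_1(X)\subset\cdots\subset R_r(X)$ and $K_1\to\cdots\to K_r$, whose last map $R_r(X)\to K_r$ extends to $R_N(X)$.

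For $r=1$ start with a single vertex $X$ and any map $v\colon R_N(X)\to K_1$. For $r>1$ start with the graph of the previous step, and let $v$ be the composition $R_N(X)\to K_{r-1}\to K_r$. In the latter case $v|_{R_r(X)}$ is surjective on $\pi_1$, because $v|_{R_{r-1}(X)}$ is. By (F3), $v|_{R_r(X)}$ extends to a homotopy equivalence after attaching some number $k$ of cells, all of dimensions allowed in Proposition \ref{PropCell}.

Suppose $k>0$, and let $\varphi$ be the attaching map of the first cell. The extension over this cell gives a map $\bar v\colon R_N(X)\cup_\varphi D^d\to K_r$. Apply Proposition \ref{PropCell} and put $v'=\bar v\rho\colon R_N(X')\to K_r$. By (3), $v'\iota$ is homotopic to the restriction of $\bar v$. Transporting the other attaching maps by $\iota$, we see that $v'|_{R_r(X')}$ extends to a homotopy equivalence after attaching $k-1$ cells. By (1), the equivalences at scales below $r$ carry over to $X'$. They remain compatible with $v'$, since $v'$ and $v$ are homotopic on $R_r(X)$.

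After $k$ repetitions the map to $K_r$ is a homotopy equivalence on $R_r$ and is still defined on $R_N$. This completes the induction.
\end{proof}

Theorem \ref{ThmMain} says nothing about scales above $m$. We can clear those scales at the price of one suspension, by taking a smash product with a cycle.

\begin{Theorem}[Realization at all scales]\label{ThmSusp}
Let $K_1\to\cdots\to K_m$ be admissible, with $K_m$ contractible. There is a connected finite graph $G$ such that $R_1(G)\subset\cdots\subset R_m(G)$ is equivalent to $\Sigma K_1\to\cdots\to\Sigma K_m$, and $R_s(G)$ is contractible for all $s\geq m$.
\end{Theorem}

\begin{proof}
Extend the sequence by points up to index $3m$, and let $X$ realize it. Let $Y$ be the cycle of length $3m+3$. Then $S^1=R_1(Y)\subset R_s(Y)$ is a homotopy equivalence for $s\leq m$, and $R_s(Y)$ is a simplex for $s\geq3m$.

Choose base vertices. Let $W$ be a long gluing of $X\leftarrow\{\bullet\}\to Y$, and map it onto the wedge $X\vee Y\subset X\boxtimes Y$ by collapsing the connecting path. Let $G$ be a long gluing of $X\boxtimes Y\leftarrow W\to\{\bullet\}$. By (F4) and the second part of Proposition \ref{PropGlue},
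$$R_s(G)\simeq R_s(X)\wedge R_s(Y)$$
for all $s$, compatibly with the bonding maps. For $s\leq m$ this is $\Sigma K_s$. For $m\leq s\leq3m$ the first factor is contractible, and for $s\geq3m$ the second one is.
\end{proof}

\section{Approximation by manifolds}

The following proposition is a variant of the approximation theorem of Ferry and Okun \cite{FO}. We prove it in the form we need.

\begin{Proposition}\label{PropMetric}
Let $G$ be a connected graph and $M$ a closed manifold of dimension at least $3$. If some map $f\colon M\to R_1(G)$ is surjective on $\pi_1$, then $M$ has a Riemannian metric with $d_{GH}(M,G)<1$.
\end{Proposition}

\begin{proof}
We may assume that $G$ has $n\geq2$ vertices. By Theorem \ref{ThmKnown}(3) we may also assume that $f$ is onto with connected fibers, so that preimages of connected sets are connected. For a vertex $v$, let $U_v$ be the preimage of the set where the barycentric coordinate of $v$ exceeds $1/(n+1)$. These connected open sets cover $M$. For adjacent vertices they intersect, and for distinct nonadjacent vertices their closures are disjoint. Choose a Riemannian metric $g_0$ for which the latter are at distance at least $\diam G$.

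Fix a small $\eta>0$. By general position there are disjoint smooth embedded loops $\gamma_v\subset U_v$, with $\gamma_v$ being $\eta$-dense in $U_v$. For each edge $vw$ choose an arc of length less than $3\eta$ from $\gamma_v$ to $\gamma_w$. We require that it meet the loops only at its ends, and be a geodesic orthogonal to them near its ends. Let $u$ be the $g_0$-distance to $\bigcup_v\gamma_v$. Choose $a>0$ so small that the $2a$-neighborhoods of the loops are disjoint tubes inside the corresponding sets $U_v$, and that the arcs meet them only in their orthogonal end segments. Put
$$g=\psi(u)^2g_0+\big(d(\chi\circ u)\big)^2.$$
Here $\chi$ is smooth and nondecreasing, equal to $0$ on $[0,a/2]$ and to $1/2$ on $[a,\infty)$. The smooth function $\psi$ has values in $(0,1]$ and equals $1$ on $[a/2,\infty)$. Near $0$ it is a constant so small that each $\gamma_v$ has $g$-length less than $\eta$.

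Pick $p_v\in\gamma_v$. Following a $g_0$-shortest path to the loops, we see that every point is within $g$-distance $1/2+2\eta$ of some $p_v$. The chosen arcs give $d_g(p_v,p_w)\leq(1+5\eta)d_G(v,w)$.

Conversely, consider a path in $\{u\geq a/2\}$ joining the $a/2$-tubes of two different vertices. Its $g$-length is at least $1$, because $\chi\circ u$ rises to $1/2$ and returns to $0$. If the vertices are not adjacent, its length is at least $\diam G$, because $g\geq g_0$ along it. Splitting an arbitrary path at its visits to these tubes, we get $d_g(p_v,p_w)\geq d_G(v,w)$. For small $\eta$ these estimates give $d_{GH}(M,G)<1$.
\end{proof}

Given a sequence $K_1\to\cdots\to K_m$ and numbers $0=c_0<c_1<\cdots<c_{m-1}<c_m=\infty$, define a filtration by $K(t)=K_i$ for $c_{i-1}<t\leq c_i$.

\begin{Theorem}[Approximation Theorem]\label{ThmApprox}
Let $K_1\to\cdots\to K_m$ be a sequence of nonempty finite CW complexes, with arbitrary $c_i$ as above.
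\begin{enumerate}
\item The sequence is admissible if and only if, for all $\eps>0$ and $b<\infty$, the filtration $K$ is $\eps$-interleaved below $b$ with the Rips filtration of a compact geodesic space. This space can be taken to be a closed Riemannian surface.
\item Let $M$ be a closed manifold of dimension at least $3$. Such interleavings exist for Riemannian metrics on $M$ if and only if the sequence is admissible and some map $M\to K_1$ is surjective on $\pi_1$.
\item If the sequence is the suspension of an admissible sequence with contractible last term, then one may take $b=\infty$, on every such $M$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose the sequence is admissible. Choose $0<\lambda\le\min\{\eps/3,c_1\}$ and $n$ with $n\lambda>b+3\eps$. By Theorem \ref{ThmMain}, some graph $G$ realizes $K(\lambda)\to K(2\lambda)\to\cdots\to K(n\lambda)$. Let $\lambda G$ be $G$ with distances multiplied by $\lambda$. Since $\Rips(\lambda G,t)=R_s(G)$ for $s\lambda<t\leq(s+1)\lambda$, its Rips filtration is $\lambda$-interleaved with $K$ below $b+2\eps$.

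The vertex set of a metric graph with unit edges is within Hausdorff distance $1/2$ of it. So Theorem \ref{ThmKnown}(2) gives a surface at Gromov--Hausdorff distance less than $\lambda$ from $\lambda G$. In case (2), Proposition \ref{PropMetric} gives such a metric on $M$. Theorem \ref{ThmKnown}(1) now yields a $3\lambda$-interleaving below $b$. For (3) use Theorem \ref{ThmSusp} instead. There $R_1(G)$ is simply connected, so Proposition \ref{PropMetric} applies to a constant map.

Conversely, choose $t_i\in(c_{i-1},c_i)$. For small $\eps$ and large $b$, the interleaving map $\Rips(X,t_i-\eps)\to K_i$ has a right homotopy inverse. Thus $K_i$ is connected and this map is surjective on $\pi_1$. The bonding maps of $X$ are surjective on $\pi_1$, hence so are the maps $K_i\to K_{i+1}$. In case (2), compose the interleaving map with $M\simeq\Rips(M,t)\subset\Rips(M,t_1-\eps)$ for small $t$ \cite{Haus}.
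\end{proof}

\begin{Corollary}[Realization of barcodes]\label{CorBars}
Let $\mathcal B$ be a finite collection of bounded bars $(p,q]$ in positive dimensions, such that $p=0$ for all bars of dimension $1$. Let $\eps>0$ and $b<\infty$.
\begin{enumerate}
\item There is a closed Riemannian surface whose Rips barcode, truncated at $b$, is within bottleneck distance $\eps$ of $\mathcal B$ truncated at $b$, in every positive dimension and over every field.
\item If $\mathcal B$ has no bars of dimension $1$, the surface can be replaced by any given closed manifold of dimension at least $3$.
\item If in addition $p=0$ for all bars of dimension $2$, no truncation is needed.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $K(t)$ be the wedge of spheres with one $S^k$ for each $k$-dimensional bar containing $t$. The bonding maps collapse the spheres that die and are identities on those that survive. This filtration is admissible. It is simply connected in case (2), and is the suspension of an admissible filtration in case (3). Apply Theorem \ref{ThmApprox} and the algebraic stability theorem \cite{CSGO}.
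\end{proof}

\section{A three-dimensional obstruction}

By Corollary \ref{CorBars}, the higher-dimensional bars that follow the death of a loop can be made arbitrarily short. On a Riemannian manifold they cannot be removed. In contrast with \cite{V4,V5}, the next theorem needs neither a wide neighborhood of the critical circle nor a retraction onto it.

\begin{Theorem}\label{ThmThree}
Let $c$ be a critical value of the $\pi_1$-persistence of a closed Riemannian manifold $M$. There are $\delta>0$ and $\omega\in H^3(\Rips(M,c+\delta);\ZZ/3)$ such that $\omega$ vanishes on $\Rips(M,c)$ and is nonzero on $\Rips(M,t)$ for all $t\in(c,c+\delta]$. The number $\delta$ depends only on $c$ and a lower bound for the sectional curvature.
\end{Theorem}

\begin{proof}
Call a loop \emph{essential} if it is nontrivial in $\pi_1(\Rips(M,c))$. By Theorem \ref{ThmKnown}(4), essential loops have length at least $3c$, and there is an essential geodesic circle $\gamma$ of length $3c$. Let $\delta<c/4$. Call a triangle of $\Rips(M,c+\delta)$ essential if the loop formed by minimizing geodesics between its vertices is essential. This does not depend on the geodesics, because $2(c+\delta)<3c$. The sides of an essential triangle lie in $(c-2\delta,c+\delta)$. No tetrahedron has exactly one essential face.

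\textbf{Three clusters.} Let $xyz$ and $xyw$ be essential. Lift the sides $yx$ and $yz$, starting at a common point, to the cover of $M$ with deck group $\pi_1(\Rips(M,c))$. Their other ends are at distance at least $2c-\delta$. By Toponogov's hinge comparison, the angle $xyz$ tends to $\pi$ as $\delta\to0$. The same holds for the angle $xyw$, so the angle $zyw$ tends to $0$. A second application of the hinge comparison gives
\begin{equation}\label{EqClose}
d(z,w)\to0\quad\text{as }\delta\to0,
\end{equation}
at a rate depending only on $c$ and the curvature bound. Fix $\delta$ so that always $d(z,w)<c/10$.

Suppose a simplex contains an essential triangle $xyz$. Each further vertex forms an essential triangle with two of $x,y,z$, so it is within $c/10$ of the third. The relation $d<c/4$ therefore splits the simplex into three clusters. An essential face has one vertex in each cluster. Conversely, every such triangle is essential: replace one vertex at a time, and use that no tetrahedron has exactly one essential face.

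\textbf{The cocycle.} Mark one vertex in each essential triangle, arbitrarily. A tetrahedron with an essential face has clusters $\{x\},\{y\},\{z,w\}$. Label them by $0,1,2\in\ZZ/3$, let $\ell$ denote the label of the marked vertex of a face, and put
$$\omega[x,y,z,w]=\ell(xyw)-\ell(xyz).$$
Exchanging $z$ with $w$, or $x$ with $y$, changes the sign. So $\omega$ is well defined on oriented tetrahedra. Put $\omega=0$ on all other tetrahedra. In particular $\omega$ vanishes on $\Rips(M,c)$.

The cocycle condition has to be checked only on $4$-simplices with an essential face. For $[x,y,z_0,z_1,z_2]$, with clusters indicated by letters and $\ell_j=\ell(xyz_j)$, the value of $\omega$ on the boundary is
$$(\ell_2-\ell_1)-(\ell_2-\ell_0)+(\ell_1-\ell_0)=0.$$
For $[x,y_0,y_1,z_0,z_1]$ put $\ell_{ij}=\ell(xy_iz_j)$. We have $[x,y_0,y_1,z_j]=-[z_j,x,y_0,y_1]$, and a cyclic shift of labels preserves their differences. So the value is
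$$-(\ell_{11}-\ell_{10})+(\ell_{01}-\ell_{00})+(\ell_{11}-\ell_{01})-(\ell_{10}-\ell_{00})=0.$$

\textbf{The cycle.} Fix $t\in(c,c+\delta]$. Place three particles $x_0,x_1,x_2$ at equidistant points of $\gamma$, in cyclic order. Move them forward in turn, by equal steps smaller than $\min\{t-c,c/10\}$, until each has traveled distance $c$. To a move of $x_i$ to $x_i'$ assign the tetrahedron $[x_{i+1},x_{i+2},x_i,x_i']$ of $\Rips(\gamma,t)$, with indices modulo $3$. Let $\zeta$ be the sum of these tetrahedra.

The final oriented triangle equals the initial one, so the essential triangles cancel in $\partial\zeta$. Thus $\partial\zeta$ lies in the subcomplex of $\Rips(\gamma,t)$ consisting of simplices without essential faces. As in Proposition \ref{PropSub}, this subcomplex is covered by $\Rips(\RR,t)$ with deck group $\ZZ$, so it is homotopy equivalent to a circle. Hence $\partial\zeta=\partial\zeta'$ for a chain $\zeta'$ in it, and $\omega(\zeta')=0$.

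The value of $\omega$ on a move is the change of the index of the particle at the marked vertex. These changes telescope. At the end, particle $i$ occupies the initial position of particle $i+1$. Therefore $\omega(\zeta-\zeta')=-1$.
\end{proof}

\begin{Corollary}
Let $M$ and $c$ be as in Theorem \ref{ThmThree}, and let $S\subset M$ be finite. For all $t>c$ close enough to $c$, the map
$$H_3(\Rips(S,t);\ZZ/3)\to H_3(\Rips(M,t);\ZZ/3)$$
is not surjective.
\end{Corollary}

\begin{proof}
By \eqref{EqClose}, for $t$ close to $c$ no tetrahedron of $\Rips(S,t)$ has an essential face. So $\omega$ vanishes on $\Rips(S,t)$, but not on $\Rips(M,t)$.
\end{proof}

\section{Concluding remarks and future work}

On a bounded range of scales, connectivity and surjectivity on $\pi_1$ are the only restrictions on Rips filtrations of geodesic spaces that survive small perturbations. A stable structure theory in higher dimensions must therefore use further information about the space. Theorem \ref{ThmThree} shows that a lower curvature bound already provides some. It would be interesting to describe all the restrictions it imposes.

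Our graphs have large diameter, and we control all scales only for suspensions. We do not know whether the suspension can be dropped from Theorem \ref{ThmSusp}. The first case to decide is whether, for large $r$, some finite graph has $R_s\simeq S^1$ for $s<r$ and $R_s$ contractible for all $s\geq r$. We also do not control the genus in Theorem \ref{ThmApprox}(1), so the realization problem on a fixed surface, such as the $2$-sphere, is not settled here.

\end{document}
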